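# Exact Statistics of Extreme Events in Coupled Predator Populations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a ring of identical vegetation–prey–predator patches with Lotka–Volterra coupling generates extreme events, and we derive their law. We work in the regime of a small predator floor and weak grazing saturation, where an isolated patch settles to regular predator peaks of a fixed height $H$. For every ring of three or more patches, on an open set of initial states, arbitrarily weak coupling produces bursts that exceed any prescribed multiple of $H$. In the weak-coupling limit the burst times form a Poisson process and the burst heights are exponential with mean $H$. The maxima of the local predator density and of the predator biomass then follow a Gumbel law with explicit location and scale. At finite coupling, on rings of even size, we construct solutions on which such bursts recur forever with freely prescribed waiting times.

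## Introduction

Rare and very large excursions cause much of the damage in natural and engineered systems [1]. They can arise without any noise, as studies of coupled excitable units have shown [2], and the role of the coupling topology is under active study [3]. There is also an extreme value theory for systems already known to be chaotic [4,5]. It is harder to start from regular units, couple them, and deduce from the equations both that extreme events occur and what law they obey.

Chaurasia, Verma and Sinha [6] proposed a simple candidate: a ring of the food chains of Blasius, Huppert and Stone [7], in which predators also hunt in adjacent patches. Their simulations at strong coupling showed predator peaks about six times the uncoupled maximum. They fitted the waiting times by an exponential law and the maxima by Generalized Extreme Value (GEV) distributions. Sen and Sinha examined the Allee effect and noise in one and two such patches [8,9]. These findings are numerical, and we know of no proof or derived distribution for this system.

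Here we supply both, in an asymptotic regime of the same equations. Theorem 1 shows that the deterministic ring converges to an explicit random process as the coupling tends to zero. Weakening the coupling makes the bursts rarer but does not make them smaller. The Poisson and GEV laws follow, with no fitted parameters. Theorem 2 gives arbitrarily large amplification, recurring for all time, at fixed parameter values and finite coupling.

Several tools have antecedents. Large predator–prey cycles have long been treated as relaxation oscillations [10,11], and our reduced system is a network of pulse-coupled oscillators in the spirit of [12]. Stochastic limits produced by strong shear have been proved for standard maps [13]. Our limit process belongs to the known class of growth–collapse processes [14]. Theorem 2 uses the method of stretching along paths [15].

## Coupled Population Model

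The vegetation $u_i$, prey $v_i$ and predators $w_i$ on a ring of $N\ge3$ patches obey

$$
\begin{aligned}
\dot u_i&=au_i-f(u_i)v_i,\\
\dot v_i&=-bv_i+f(u_i)v_i-v_i(Aw)_i,\\
\dot w_i&=-c(w_i-w^\star)+w_i(Av)_i .
\end{aligned}\tag{1}
$$

Here $f(u)=\alpha_1u/(1+ku)$, $A_{ii}=\alpha_2$, $A_{i,i\pm1}=\gamma=C/2$, and the other entries of $A$ vanish. This is the model of [6]. The region $w_i\ge w^\star$ is invariant, and we stay in it. Put

$$
G=\frac{a\alpha_2}{c\alpha_1},\qquad p=\frac{a\gamma}{c\alpha_1},\qquad \delta=\frac{\gamma}{\alpha_2},\qquad T=\frac{\alpha_1}{a\alpha_2}.
$$

The five rates $a,b,c,\alpha_1,\alpha_2$ are fixed and positive, with $G<1$. The values in [6] are $1,1,10,0.5,1$, which give $G=0.2$ and $p=C/10$. We write the two small constants of the model as

$$
w^\star=e^{-L},\qquad k=\kappa/L ,
$$

and take $L\to\infty$ first and then $\kappa\to0$.

## Temporal evolution of the population densities

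Introduce the slow time $\tau=t/L$ and the *depths*

$$
(x_i,y_i,z_i)=-L^{-1}(\ln u_i,\ln v_i,\ln w_i).
$$

Let $F(V)=(e^{\kappa V}-1)/\kappa$. The *pulse system* is defined by two rules.

**Drift.** Between firings, $dx_i/d\tau=-a$ and $dy_i/d\tau=b$. Each $z_i$ rises at rate $c$ until it reaches $1$, and then stays there.

**Firing.** Patch $i$ fires when $x_i=0$. Put

$$
V=F(ay_i/\alpha_1),\qquad s=\min\Big\{\frac Vb,\ \min_{j:A_{ij}>0}\frac{z_j}{A_{ij}}\Big\},\qquad W=V-bs. \tag{2}
$$

Then $x_i\to\alpha_1s$, $y_i\to0$, and $z_j\to z_j-A_{ij}s$ for all $j$. If $W>0$, some $z_j$ has reached $0$. We say that predator $j$ *ignites* with height $W$, and every $y_l$ then increases by $A_{lj}W/c$.

A firing is followed by a *pause* of length $\alpha_1s/a$. The next firing of the same patch has size

$$
V'=F\big(bs+GW_{\rm own}+pW_{\rm adj}\big), \tag{3}
$$

where $W_{\rm own}$ and $W_{\rm adj}$ are the total heights of the intervening ignitions of its own and of the adjacent predators.

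Call a trajectory *regular* if it has finitely many firings on bounded intervals and the following holds at each firing time. All $y_j$ and $z_j$ are positive beforehand. At most one $z_j$ is brought to zero, and that predator feeds on only one of the patches firing at that time.

**Proposition 1.** *Fix $\kappa$ and $C$. Suppose that, as $L\to\infty$, the initial depths converge to the start of a regular trajectory. Then the depths converge away from the firing times, and the upward crossings of $u_i=1$ converge to the firings. On any interval of $\tau$ whose ends are not firing times, $\max w_j/L$ converges to the largest height of predator $j$, or to $0$ if it does not ignite. Likewise $\max\sum_jw_j/L$ converges to the largest height of any predator.*

*Proof.* We use the exact equations

$$
\begin{aligned}
(\ln u_i)^{\cdot}&=a-\frac{\alpha_1v_i}{1+ku_i},\qquad (\ln v_i)^{\cdot}=f(u_i)-b-(Aw)_i,\\
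(\ln w_i)^{\cdot}&=(Av)_i-c\,(1-w^\star/w_i).
\end{aligned}\tag{4}
$$

"Exponentially small" refers to $L$.

*Drift.* Suppose all $v_i,w_i$ are $o(1)$ and all $u_i\le1$. While $v_i$ is small, $\dot u_i\ge au_i/2$, so $\int u_i\,dt\le2/a$ until $u_i=1$. Hence $v_i(t)\le{\rm const}\cdot v_i(0)e^{-bt}$ and $\int v_i\,dt=o(1)$. Therefore $w_i$ is within a factor $1+o(1)$ of $w^\star+(w_i(0)-w^\star)e^{-ct}$. Integrating (4) gives the drift rule.

Now let $u=u_i$ reach $1$ at $t=0$, and write $v=v_i$. The three stages below take time $O(\sqrt L)$, during which the other vegetation and prey populations remain exponentially small.

*Vegetation growth.* Let $t_1$ be the first time at which $v=1/L$. Until then the predators are exponentially small and $\dot u/u=a+O(1/L)$. Once $u\ge L$, the prey grows at a rate of order $L$, so $t_1=O(\ln L)$. By (4), $\int_0^{t_1}f(u)\,dt=Ly_i+o(L)$. Also

$$
\frac{d}{dt}\ln(1+ku)=\frac{k}{\alpha_1}f(u)\big(a+O(1/L)\big).
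$$

Together these give $u(t_1)/L\to V$.

*Grazing.* Let $t_2$ be the next time at which $u=1$. While the predators are small, $u+v$ has a bounded logarithmic derivative, and

$$
\frac{d}{dt}\ln\frac vu=\frac{\alpha_1(u+v)}{1+ku}-a-b-o(1)\ge{\rm const}\cdot L .
$$

Thus $t_2-t_1=O(L^{-1}\ln L)$ and $v(t_2)=LV+o(L)$. Since $\int v\,dt=O(\ln L)$ in this stage, the predators do remain exponentially small.

*Predation.* Consider $t_2\le t\le t_2+\sqrt L$. For a short fixed time the predators are still exponentially small and $v$ is of order $L$. So $u$ falls at a rate of order $L$ and becomes exponentially small. It stays so because $\dot u\le au$. Hence $\int u\,dt=O(1/L)$, $\int f(u)v\,dt=O(1)$, and $v\le(LV+o(L))e^{-b(t-t_2)}$.

Put $S(t)=L^{-1}\int_{t_2}^tv\,dt$. Equation (4) and the symmetry of $A$ give

$$
\begin{aligned}
&z_j(t)=z_j(0)-A_{ij}S(t)+o(1),\\
&v+\sum_jw_j+bLS+c\int_{t_2}^t\sum_jw_j\,dt=LV+o(L).
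\end{aligned}\tag{5}
$$

The second identity gives $w_j=O(L)$, so $z_j\ge-o(1)$. The two identities then give $S\le s+o(1)$.

If the final value of $S$ stayed below $s$ by a fixed amount, all predators would remain exponentially small. Since the final $v$ is $o(1)$, (5) would force $bS\to V$, a contradiction. So the final value of $S$ tends to $s$.

After a time $O(\ln L)$ the prey is small and the predators decay, so they end at $o(1)$. Hence $c\int\sum_jw_j\,dt=LW+o(L)$. By regularity, all predators but at most one are exponentially small throughout. Integrating (4) gives the firing rule.

It remains to find the peak. The predators are negligible until $S$ is near $s$, so (5) gives $\max\sum_jw_j\le LW+o(L)$. For the reverse bound, let $W>0$ and let $\eta$ be small. Let $t'$ be the time at which $S=s-\eta$, and $t''$ the first later time at which $v=\sqrt\eta\,L$. Then $(t''-t')\sqrt\eta\le\eta+o(1)$, and (5) gives

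$$
\sum_jw_j(t'')\ge L\big(W-O(\sqrt\eta)\big)-o(L).
$$

Finally, patches interact only through the predators. If several fire at the same $\tau$, their contributions to the first line of (5) add. Regularity keeps all predators but one exponentially small, and that one acts on only one firing patch. The argument therefore applies to each firing patch separately. ∎

The initial depths were allowed to depend on $L$. The convergence is therefore uniform on compact families of regular trajectories with a common order of firings.

## Maximum predator population in an isolated patch

Let $C=0$. During a pause, $z$ can recover $1/G$ times what it lost, so it returns to $1$. By (3), the firing sizes obey

$$
V'=F\big(V-(1-G)(V-b/\alpha_2)_+\big).
$$

For small $\kappa$ this increasing map has a fixed point $V_*=b/\alpha_2+W_0$, analytic in $\kappa$, with

$$
W_0=\frac{\kappa b^2}{2(1-G)\alpha_2^2}+O(\kappa^2).
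$$

The map lies above the diagonal on $(0,V_*)$, and its slope near $V_*$ is $G+O(\kappa)$.

Fix a small $V_1>0$ and a small $\eta$, and take $\eta'$ much smaller than both. On the section $u=1$, the rectangle $V_1\le V\le V_*+\eta$, $1-\eta'\le z\le1$ is mapped into its interior relative to $z\le1$. Its iterates shrink to $(V_*,1)$. By Proposition 1 the rectangle is also trapping for (1) when $L$ is large.

Consequently, an isolated patch that starts with $0<V\le V_*$ and $z=1$ satisfies, as $L\to\infty$,

$$
\sup_{t\ge0}w(t)=(1+o(1))H,\qquad H:=LW_0 . \tag{6}
$$

Its late peaks all have height $(1+o(1))H$ and spacing $(1+o(1))LT$. We measure extreme events in multiples of $H$.

## Spatial distribution and timing of the bursts

Choose a set $D$ of *active* patches such that no two are adjacent and every other patch has a neighbour in $D$. Such a set exists for every $N\ge3$. Call the other patches *quiet*, and let $\nu_j\in\{1,2\}$ be the number of active neighbours of the quiet patch $j$. Put $K=b/(\alpha_2W_0)$, which is of order $1/\kappa$.

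The initial states are as follows.

- An active patch has $x_d=aT\sigma_d$, with distinct $\sigma_d\in(0,1)$. Its depth $y_d$ is such that drift alone would give a first firing of size $b/\alpha_2+W_0\zeta_d$, with $\zeta_d\in(0,1)$.
- A quiet patch has $x_j=a(1-\phi_j)\xi_jT/K$ and $y_j=b\phi_j\xi_jT/K$, with $\xi_j>0$ and $\phi_j\in(0,1)$. It is thus a fraction $\phi_j$ through the pause that follows a firing of size $W_0\xi_j$.
- Every predator has $w_i=\omega_iw^\star$ with $\omega_i>1$.

These $3N$ numbers are coordinates on an open set of states. We give the initial vector $\xi^0=(\xi_j)$ any probability density and fix the other coordinates arbitrarily. There is no other randomness. Without coupling, (6) bounds every predator for all time.

The limit process runs in the time $\theta=pt/(LT)$. Each adjacent pair of an active patch $d$ and a quiet patch $j$ carries an independent Poisson process of rate $1$, whose points we call *raids*. Between raids, $d\xi_j/d\theta=\nu_j$. At a raid, with a new uniform variable $U\in(0,1)$,

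$$
X=(1-U)\xi_j,\qquad \xi_j\to U\xi_j . \tag{7}
$$

For a bounded interval $J$ of positive length, let $m_d(J)$ be the largest of the number $1$ and the numbers $X$ and $1+GX$ over the raids by $d$ in $J$. For quiet patches put $m_j(J)=0$.

**Theorem 1.** *Let $L\to\infty$, then $\kappa\to0$, then $C\to0$. For any finite collection of intervals $J$, jointly in distribution,*

$$
\max_{\theta\in J}\frac{w_i}{H}\ \Rightarrow\ m_i(J)\quad(1\le i\le N),\qquad
\max_{\theta\in J}\frac1H\sum_iw_i\ \Rightarrow\ \max_dm_d(J).
$$

Precisely, for each bounded continuous test function, the absolute difference of expectations vanishes under $\lim_{C\to0}\limsup_{\kappa\to0}\limsup_{L\to\infty}$.

The mechanism is as follows. Each regular peak of an active predator depresses the prey next door. The vegetation there then grows for longer, and the next prey peak rises by $pH$. With probability about $p$ per cycle, that prey peak arrives while the active predator is still abundant, and a uniform fraction of it is eaten. The store accumulated between raids is of order $pH/p=H$, however small $p$ is.

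The main work in the proof is to show that the deterministic phases become independent.

### Step 1. A recursion with random phases

Call a firing of an active patch $d$ a *checkpoint*, and write its size as $b/\alpha_2+W_0\zeta_d$. For each of the two neighbours $j$, let $\xi_jT/K$ be the length of its current pause and $\phi_j$ the fraction elapsed. Step 2 will derive the recursion

$$
\begin{aligned}
\lambda&=\delta\sum_j\xi_j(1-\phi_j/p)_+,& Y&=\zeta_d+\lambda,\\
X_j&=\big(\xi_j+pY-(1-\phi_j)\xi_j/p\big)_+,& X&=\sum_jX_j,\\
\zeta_d&\to1+G(\zeta_d-1+X)-(1-G)\lambda,\quad& \xi_j&\to\xi_j+p(Y+X)-X_j .
\end{aligned}\tag{8}
$$

Predator $d$ has a peak $HY$ at the checkpoint, and a second peak $HX$ if $X>0$. Call $\phi_j$ a *lead* if $\phi_j<p$, a *raid* if $X_j>0$, and an *event* in either case.

First run (8) with independent uniform phases, with checkpoints at $\theta=p(\sigma_d+n)$, $n\ge0$. Use a fixed window of $\theta$ slightly longer than is needed to contain the intervals $J$. Fix a large $B$. Call a phase *close* if it is within $B_1p$ of $0$ or $1$, where $B_1$ is a large multiple of $B^2$. Call a history *good* if:

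1. all $\xi_j$ lie in $(1/B,B)$ and all $Y$ lie in $(0,B)$;
2. there are at most $B$ events;
3. close phases are more than $p^{-1/2}$ cycles from one another and from the ends of the window.

There are $O(1/p)$ phases, so the third condition fails with probability $O(p^{1/2})$.

Put $U=(1-\phi_j)/p$. While the first condition holds, a raid occurs exactly when $U$ is below a threshold $1+O(p)$, and it replaces $\xi_j$ by $U\xi_j+O(p)$. For each pair $(d,j)$, the points $(\theta,U)$ with $U<1$ converge to a Poisson process of unit intensity, independently for different pairs. The number of leads is tight for the same reason, and each has $\lambda\le\delta B\to0$.

By (8), $Y=1+G^rX+o(1)$ at the $r$-th checkpoint of $d$ after its latest raid. Before its first raid, $Y$ approaches $1$ geometrically from below, up to $o(1)$. Thus $\sum(Y-1)$ stays bounded, and $\xi_j$ grows at rate $\nu_j$ in the limit.

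The limit process (7) has finitely many jumps in the window, and its $\xi_j$ stay positive and finite. Hence the probability of a good history tends to $1$ as $p\to0$ and then $B\to\infty$, and the maxima generated by (8) converge to $m_i(J)$.

From now on $B$ is fixed, $p$ is fixed and small, and $\kappa\to0$.

### Step 2. The pulse system follows the recursion

Since $z_i$ is capped at $1$,

$$
1-z_i(\tau)=\sup_{0\le \Delta\le\tau}\big(\text{total drop of }z_i\text{ during }[\tau-\Delta,\tau]-c\Delta\big). \tag{9}
$$

A firing of patch $l$ lowers $z_i$ by $A_{il}s$ and is followed by a pause $\alpha_1s/a$. So the firings whose pauses are complete contribute at most $(G+2p)c\Delta<c\Delta$ to (9). Each patch has at most one other firing.

For a quiet patch this gives $z_j\ge1-2\delta-O(\kappa)$. Its predator therefore never ignites.

For an active predator, measure time in units of $T/K$ and depth in units of $\gamma W_0/b$. A quiet firing of size $W_0\xi$ that causes no ignition then lowers $z_d$ by $\xi$, and the recovery rate is $1/p$. Just before a checkpoint the pause of $d$ itself is complete. So (9) can be positive only through firings in the last $2Bp/(1-G-2p)$ time units.

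At the checkpoint $z_d$ drops to $0$. After a time $\Delta$ it is at least $(1-2p)\Delta/p-2B$, until it comes within $O(B)$ of its cap. So a neighbour can ignite it only within $O(Bp)$ time units.

Thus only close phases matter. In a good history at most one of the two neighbours is close, and it fires only once in the relevant interval. This also holds after a raid, because the following pause is longer than $1/(2B)$.

A firing at time $\phi_j\xi_j$ before the checkpoint leaves a deficit $\xi_j(1-\phi_j/p)_+$ in $z_d$. By (2) this gives $\lambda$ and $Y$. The next firing of $j$ has size $W_0(\xi_j+pY)$ and finds $z_d=(1-\phi_j)\xi_j/p$. By (2) this gives $X_j$. The two updates in (8) follow from (3).

Given the phases, all these formulas hold up to $O(\kappa)$. Indeed, $F$ changes $\xi_j$ by $O(K^{-2})$ at each of the $O(K)$ firings in a cycle. The strict inequalities above also show that the trajectory is regular.

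### Step 3. Equations for the phases

Fix an *itinerary*, that is, a list of which phases are leads and which are raids. Let $\Omega$ be the open set of points $Z=(\xi^0,\phi)$ that give a good history with this itinerary. Boundary cases have measure zero. Write $Z=(\Theta,\chi)$, where $\Theta$ consists of $\xi^0$ and the event phases, and $\chi$ consists of the other phases.

Number the phases chronologically by $m$. Let $m^-$ be the preceding phase of the same quiet patch, or its initial phase. Let $\xi_m(\Theta)$ be the value from (8) with which this patch arrives at $m$. Let $h_m>0$ be the nominal time from $m^-$ to $m$, in cycles. Let $n_m\le2BK$ be the number of its firings in between, not counting a raid.

Treat $Z$ and the integer vector $n$ as independent inputs. Rules (2) and (3) then give all firing sizes and checkpoint times as analytic functions of $\Theta$. In units of $T/K$:

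- the time from $m^-$ to $m$ is $Kh_m$, plus a smooth function of $\Theta$, plus $O(1/K)$;
- the $i$-th pause in between is $\xi_m+K^{-1}\varrho_m(\Theta,n/K,i/K)+O(K^{-2})$, with $\varrho_m$ smooth.

The first statement holds because an active pause has length $K+\zeta_d-Y$. The second follows by iterating $\xi\mapsto\xi+\tfrac12\kappa W_0\xi^2+O(K^{-4})$.

The elapsed time must equal the remainder $(1-\phi_{m^-})\xi_{m^-}$ of the old pause, plus the completed pauses, plus the fraction $\phi_m$ of the last one. Dividing this equation by the last pause gives $\Delta^n_m(Z)=0$, where

$$
\Delta^n_m=K\Psi_m-n_m-\phi_m+\frac{\xi_{m^-}}{\xi_m}\phi_{m^-}+R_m(\Theta,n/K)+O(1/K),\qquad \Psi_m=\frac{h_m}{\xi_m}, \tag{10}
$$

and $R_m$ is smooth. The estimates hold on complex neighbourhoods, and hence in $C^2$ on compact subsets of $\Omega$, uniformly in $n$.

The system is triangular: $\Delta^n_m+\phi_m$ depends only on $\xi^0$ and earlier phases. By induction over the checkpoints, for large $K$ its zeros in a compact subset of $\Omega$ are exactly the true trajectories with phases in that subset.

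### Step 4. Two nondegeneracy properties

Replace each event phase by the value of $X$ or $\lambda$ that it produces. This is a triangular change of variables with nonzero diagonal. By (8), in the new variables

$$
\xi_m=\xi_j^0+c_m(X,\lambda),
$$

with $c_m$ affine. We extend these formulas to all values of the variables.

**(a)** *No nontrivial linear combination of the $\Psi_m$ is constant.*

At $X=\lambda=0$, the $c_m$ of a given patch are strictly increasing, because $Y>0$. So the $\Psi_m$ have distinct poles.

**(b)** *For small $p$, outside a closed null set, the matrix $\mathcal B$ with rows*

$$
\Big(\nabla_\Theta\Psi_m,\ \nabla_\chi\big[(\xi_{m^-}/\xi_m)\phi_{m^-}-\phi_m\big]\Big)
$$

*has independent rows.*

Divide the phases of each quiet patch into *runs*. A run opens at the initial time or just after an event of that patch. It ends with the next such event or at the end of the window. There is exactly one run for each coordinate of $\Theta$.

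Suppose a combination of the rows with coefficients $\beta_m$ vanishes. The $\chi$ columns force $\beta_m/\xi_m$ to be constant on each run. Since $\xi_m\nabla\Psi_m=-h_m\nabla\ln\xi_m$, it suffices to show that the functions

$$
\Lambda_r=\sum_{m\in\text{run }r}h_m\ln\xi_m
$$

have independent gradients. Their Jacobian determinant is a rational function, so we need only one point at which it is nonzero.

Set every $\lambda=0$. Choose $\xi^0$, and then the $X$'s in chronological order, so that the first $\xi_m$ of each run not opened by a lead equals $\eta>0$. For small $\eta$ all the $X$'s are positive, so $Y$ is at least the smallest initial $\zeta_d$. Every other $\xi_m$ then lies between ${\rm const}\cdot p$ and a constant independent of $p$.

Multiply the rows of these runs by $\eta$ and let $\eta\to0$. Each such row tends to $h_m\nabla\xi_m$, for the first $m$ of its run. On the columns $(\xi^0,X)$ these rows form a triangular block, with diagonal entries $h_m$ or $-(1-p)h_m$. The other rows have finite limits, and all entries are $O(p^{-2})$.

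By (8), a lead affects the two neighbours of its active patch through

$$
\partial\xi_m/\partial\lambda=pG^{\,i},
$$

where $i$ is the number of later checkpoints of that active patch that precede $m$. It affects no other quiet patch and no earlier $\xi_m$. Events are more than $p^{-1/2}$ cycles apart. Hence two kinds of entries in a lead column are smaller than every power of $p$: those in the rows just treated, and those in runs opened by later leads. The entry in the run opened by that lead is a sum of positive terms and is at least ${\rm const}\cdot p$.

Delete the entries that are smaller than every power of $p$. What remains is block triangular with triangular diagonal blocks. Its size is at most $N+B$, so its determinant is bounded below in modulus by a fixed power of $p$. Restoring the deleted entries cannot make the determinant zero when $p$ is small. This proves (b).

### Step 5. The phases become independent and uniform

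Let $g$ be smooth, with compact support in the part of $\Omega$ where (b) holds. For small vectors $\epsilon$ put

$$
\mathcal I_K(\epsilon)=\sum_n\int g(Z)\,\delta_{\rm Dirac}\big(\Delta^n(Z)-\epsilon\big)\,dZ .
$$

By triangularity, the delta function integrates out the phases with Jacobian $1$. In particular,

$$
\mathcal I_K(0)=\int g\big(\xi^0,\phi(\xi^0)\big)\,d\xi^0,
$$

where $\phi(\xi^0)$ are the true phases and the integrand is zero for other itineraries. We claim that

$$
\mathcal I_K(0)\to\int g\,dZ . \tag{11}
$$

First, $\mathcal I_K$ is Lipschitz uniformly in $K$. By (10),

$$
D\Delta^n=\big(\mathcal B+O(1/K)\big)\,{\rm diag}(K\,{\rm Id}_\Theta,{\rm Id}_\chi),
$$

with the error measured in $C^1$. By (b) there are vector fields $\mathcal V_m^n$, uniformly bounded in $C^1$ on the support of $g$, such that $D\Delta^n\,\mathcal V^n_m$ is the $m$-th unit vector. Integration by parts gives

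$$
\frac{\partial\mathcal I_K}{\partial\epsilon_m}=\sum_n\int{\rm div}(g\mathcal V^n_m)\,\delta_{\rm Dirac}(\Delta^n-\epsilon)\,dZ .
$$

For given $\xi^0$ and $\epsilon$, each successive $n_m$ is within $O(1)$ of $K\Psi_m$, so only boundedly many $n$ contribute. The derivative is therefore uniformly bounded.

Second, average over $\epsilon$ against a smooth probability density $\psi$ supported in $|\epsilon|<\eta$. On the support of the resulting integrand, $n/K=\Psi+O(1/K)$. Thus

$$
\int\mathcal I_K\psi\,d\epsilon=\int g(Z)\,\psi_{\rm per}\big(K\Psi(\Theta)+\widetilde R(Z)\big)\,dZ+o(1),
$$

where $\widetilde R$ is smooth and independent of $K$, and $\psi_{\rm per}$ is the periodization of $\psi$.

Expand $\psi_{\rm per}$ in its absolutely convergent Fourier series. The constant term gives $\int g\,dZ$. For an integer vector $l\ne0$, the rational function $l\cdot\Psi$ is nonconstant by (a), so its gradient is nonzero almost everywhere. The corresponding term tends to zero by the Riemann–Lebesgue lemma. Hence $\limsup_K|\mathcal I_K(0)-\int g\,dZ|=O(\eta)$, which proves (11).

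### Step 6. Completion of the proof

Approximation in $L^1$ lets us insert the density of $\xi^0$ into (11). There are finitely many itineraries. Choose cutoffs $0\le g\le1$ that together capture almost all the probability of the good histories.

By (11), the true trajectories give these cutoffs the same mass in the limit, and their phases are distributed there as in Step 1. By Step 2, these trajectories are regular and their heights are within $O(\kappa)$ of those in (8). Proposition 1 transfers the maxima to (1). Any firing at an end of $J$ is handled by slightly enlarging and shrinking $J$.

The omitted probability tends to zero as $p\to0$ and then $B\to\infty$. Step 1 now gives the theorem. ∎

## Generalized Extreme Value distribution

**Corollary.** *The limit process has the following properties.*

*(i) If the $\xi_j^0$ are independent exponentials of mean $1$, the successive sizes $X$ of the raids on each quiet patch are independent exponentials of mean $1$.*

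*(ii) For any initial law, multiply the times of the raids with $X>x$ by $e^{-x}$. As $x\to\infty$, they converge to a Poisson process of rate $2|D|$.*

*(iii) For any initial law,*

$$
\lim_{\theta\to\infty}{\rm Prob}\Big(\max_dm_d([0,\theta])\le\ln(2|D|\theta)+x\Big)=\exp(-e^{-x}).
$$

*Proof.* The growth of $\xi_j$ between raids is exponential with mean $1$. If $\xi_j$ is exponential after one raid, it therefore has density $\xi e^{-\xi}$ before the next. The map $(\xi,U)\mapsto(\xi',X)=(U\xi,(1-U)\xi)$ has Jacobian of modulus $\xi$. So $(\xi',X)$ has density $e^{-\xi'}e^{-X}$, which is the classical beta–gamma identity. Induction gives (i).

The $n$-th raid on $j$ occurs at time $(1+o(1))n/\nu_j$. Exceedances of $x$ by independent exponentials thus converge, after rescaling, to a Poisson process of rate $\nu_j$. Different quiet patches are independent and $\sum_j\nu_j=2|D|$. This gives (ii) for exponential initial data.

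Changing the initial value changes the $n$-th size by at most that change times $U_1\cdots U_{n-1}$. This product tends to zero, so (ii) holds in general.

Finally, if $x>1/(1-G)$, then $X\le x$ implies $1+GX<x$. So (iii) follows from (ii). ∎

In the original variables, the largest local predator density over a long time $t$ and the largest predator biomass have the same limiting GEV law:

$$
\text{shape}=0,\qquad \text{scale}=H,\qquad \text{location}=H\ln\frac{|D|\,a^2\alpha_2\,C\,t}{c\,\alpha_1^2\,L}. \tag{12}
$$

The location increases with the coupling, as observed in [6]. The scale remains positive as the coupling vanishes. The growth of the scale that [6] found at strong coupling lies outside this limit.

An unbounded law of this kind can only hold as a limit. To see this, fix $k,w^\star>0$. Then $\dot v_i\le v_i(\alpha_1/k-\alpha_2w_i)$, and $\dot w_i\ge cw_i$ whenever $v_i\ge2c/\alpha_2$. Since $w_i\ge w^\star$, prey above this level can grow only for a bounded time, so the prey are bounded. The sum $Q=w_i+v_{i-1}+v_i+v_{i+1}$ then obeys $\dot Q\le-cQ+{\rm const}$, so the predators are bounded too.

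## Recurrent bursts at finite coupling

Theorem 1 concerns arbitrarily long but finite windows. We now fix the coupling and consider all future times. A *cycle* is the interval between successive upward crossings of $u=1$ in an active patch.

**Theorem 2.** *Let $N$ be even, $0<C<\alpha_2$ and $a(\alpha_2+C)<c\alpha_1$. For every $M>1$ there is an integer $\ell$ such that the following holds for all small $\kappa$ and then all large $L$. For every sequence of integers $\ell_i\in[\ell,2\ell]$, system (1) has a bounded solution with alternating active and quiet patches such that:*

- *the active predators exceed $MH$ in the cycles $0,\ \ell_1,\ \ell_1+\ell_2,\dots$;*
- *they stay below $2H$ in all other cycles, except possibly the first $\ell/M$ after each of these.*

*Proof.* States of spatial period two form an invariant subspace. On it the ring reduces to two patches with $\gamma=C$, to which Proposition 1 applies. In this proof we define $p$ and $\delta$ with this $\gamma$. Then $\delta<1$, $G+p<1$ and $p<1/2$.

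On the trajectories constructed below, every phase exceeds $p$, and $\xi$ is much larger than $X$ and $\zeta$. So there are no leads and no repeated raids within a cycle. Equation (9), with $G+p$ in place of $G+2p$, gives $z_d=1$ and $z_j=1-O(\kappa)$ before each checkpoint. The condition $\delta<1$ keeps $z_j$ positive. Hence (8) and (10) hold, with one quiet neighbour and without any smallness of $p$.

On the section $u_d=1$, use the coordinates $\zeta,z_d,z_j$ and

$$
X=\xi+p\zeta-\frac{(1-\phi)\xi}{p},\qquad E=\xi+\frac{p(\zeta-1)}{1-G}.
$$

Put $\mu=1-p/(1-G)>0$. A raid of size $X$, followed by no others, gives after $m$ cycles

$$
\zeta_m=1+G^m(\zeta-1+X),\qquad E_m=E+mp-\mu X,\qquad \xi_m=E_m-\frac{p(\zeta_m-1)}{1-G}. \tag{13}
$$

Choose $\ell$ large, then $E_*\gg\ell^2$, and put

$$
\rho=E_*^{3/2},\qquad \mathcal X=\big[(p\ell-2)/\mu,\ (2p\ell+2)/\mu\big].
$$

Call a continuous path in the section *admissible* if:

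- $X$ runs from one end of $\mathcal X$ to the other;
- $E$ and $\zeta$ stay within $\rho/K$ of a centre $(E^c,\zeta^c)$ with $|E^c-E_*|\le1$ and $|\zeta^c-1|\le1/2$;
- $1-K^{-3}\le z_d\le1$ and $1-K^{-1/2}\le z_j\le1$.

The allowed deviation of $z_d$ acts as a lead $\lambda=O(K^{-2})$ and is negligible below. We claim that, for each $r\in[\ell,2\ell]$, an admissible path has a subpath whose image after $r$ cycles is admissible, with no raid after the initial one.

*A reference trajectory.* The values of $X$ with $|E^c+rp-\mu X-E_*|\le1/2$ form an interval in the interior of $\mathcal X$. By (13), $\xi_m=P_m-P_m'X$, where $P_m>0$ increases and $P_m'>0$ decreases with $m$. So $1/\xi_1,\dots,1/\xi_r$ have distinct poles in $X$.

By the Fourier argument of Step 5, the vector $(K/\xi_m)$ modulo $1$ equidistributes on every fixed subinterval. This is uniform over the compact set of centres. Using (10), choose $X^c$ so that the trajectory from $(E^c,\zeta^c,X^c)$ has $\phi_1,\dots,\phi_{r-1}$ near $1/2$ and ends with its $X$ coordinate in $\mathcal X$. Its final $(E,\zeta)$ is an allowed centre, by (13) and because $\ell G^\ell$ is small.

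*A stretched subpath.* Put $q=K[(E-E^c)-\mu(X-X^c)]$. At the two ends of the path, $q$ has order $K$ and opposite signs. Take a subpath on which $q$ runs across $[-\rho/2,\rho/2]$.

Denote differences from the reference trajectory by a hat, keeping the same integers $n_m$. By (13), $K\hat\xi_m=q+O(\rho G^m)$. Here and in the next display the constants depend only on $p$ and $G$. Taking differences in (10), multiplying by $\xi_m$ and summing gives

$$
\xi_m\hat\phi_m=-\sum_{l\le m}\frac{K\hat\xi_l}{\xi_l}+o(1)=-\frac{mq+O(\rho)}{E_*}.
$$

So every phase moves by only $O(\ell E_*^{-1/2})$, and the itinerary is unchanged.

The final $X$ changes by $\xi_r\hat\phi_r/p+o(1)$. At the two ends of the subpath this change has opposite signs and size of order $\ell\sqrt{E_*}$. The image therefore crosses $\mathcal X$ with room to spare. The final $E$ changes by at most $(\rho/2+o(1))/K$, and the final $\zeta$ by $O(\rho G^r/K)+o(1/K)$. Restricting the subpath once more proves the claim for the pulse system.

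*The differential equations.* At fixed $K$ these trajectories lie in finitely many compact regular families, and the estimates leave positive margins. The crossings of $u_d=1$ are transversal, so the return maps of (1) are continuous. By Proposition 1, the claim also holds for (1) once $L$ is large.

Apply the claim successively with $r=\ell_1,\ell_2,\dots$. The nested compact subpaths have a common point, and its solution is bounded. Its raids have sizes in $\mathcal X$ up to a small error, and these exceed $M$ for large $\ell$. By (13), the peaks return below $2H$ within $O(\ln\ell)$ cycles. ∎

For $C>\alpha_2$, exchanging the labels of the two predators exchanges $C$ and $\alpha_2$. The theorem then holds with the bursts on the other sublattice, and with $H$ replaced by a level that differs from it by a bounded factor. For the five rates of [6], arbitrarily large recurrent bursts therefore exist at every $C\in(0,4)$ with $C\ne1$. Choosing a sequence $\ell_i$ that is not eventually periodic makes them aperiodic.

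## Conclusions

We have shown that Lotka–Volterra coupling of identical, regularly oscillating food chains produces predator bursts of arbitrarily large relative size. No coupling threshold is needed. In the weak-coupling limit we obtained the whole process of bursts, including its Poisson times, exponential heights and the GEV parameters (12). At finite coupling the bursts can recur forever with an uncountable family of timing sequences.

These results are asymptotic in $w^\star$ and $k$. We do not claim that the simulated values $w^\star=0.006$ and $k=0.05$ lie in the asymptotic range. Theorem 1 concerns an open set of states containing both active and quiet patches, and neither theorem identifies a global attractor.

The mechanism has a simple ecological reading. A patch with only small oscillations stores a little from each cycle of its neighbours, and a rare coincidence of timing releases the store to a single predator population. Weaker coupling slows the storage and the release in the same proportion, so it postpones extreme events without reducing their size.
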